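\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{indentfirst}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\Cart}{\mathcal{C}_{\mathrm{art}}}
\newcommand{\Chat}{\widehat{\mathcal{C}}}
\newcommand{\Space}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Solid}{Solid}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Moduli}{Moduli}
\newcommand{\LSym}{\mathbb{L}\Sym}
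\newcommand{\ProVect}{\Pro(\Vect_k^\omega)}
\newcommand{\Prof}[1]{\Solid^{\mathrm{pro}}_{k,\geq #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Ultrasolid Lurie-Schlessinger Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over any field $k$, Marlasca Aparicio proved that complete profinite ultrasolid $k$-algebras are contravariantly equivalent to formal moduli problems with coconnective tangent fibre. We give a short proof that treats animated and $\EE_\infty$-algebras together. It uses no cotangent complex, no completed free algebras and no power operations, and it does not assume Lurie's pro-representability theorem. The main observation is that a single suspension removes the need to complete free algebras.
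\end{abstract}

\tableofcontents

\section{Introduction}

Ultrasolid modules over a field $k$, introduced in \cite{ultrasolid}, are a version of the solid modules of Clausen and Scholze \cite{condensed}. They are generated by the profinite vector spaces $\prod_I k$ and carry a completed tensor product. A power series ring in any number of variables, with its topology, is therefore an algebra in ultrasolid modules. This makes such algebras natural candidates for universal deformation rings.

Let $\catC$ be the $\infty$-category of augmented connective $\EE_\infty$ ultrasolid $k$-algebras (the \emph{spectral case}) or of augmented animated ultrasolid $k$-algebras (the \emph{derived case}). Both are recalled in Section \ref{section-algebras}.

\begin{defi}
Let $R \in \catC$, and let $\mathfrak{m}_R \subset \pi_0(R)$ be the augmentation ideal. We call $R$ \emph{profinite} if every $\pi_i(R)$ is a profinite vector space, and \emph{complete} if $\pi_0(R) \to \varprojlim \pi_0(R)/\mathfrak{m}_R^r$ is an isomorphism. We call it \emph{Artinian} if $\pi_*(R)$ is a finite-dimensional vector space and $\pi_0(R)$ is local. The Artinian objects and the complete profinite objects span full subcategories $\Cart \subset \Chat \subset \catC$.
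\end{defi}

Each $R \in \catC$ determines a formal moduli problem $F_R := \Map_{\catC}(R,-) : \Cart \to \Space$, where $\Space$ is the $\infty$-category of spaces. Our purpose is to reprove the main theorem of \cite{ultrasolid} (Theorems 1.12 and 6.11 there, together with Proposition 1.11(2) and Remark 6.12).

\begin{theorem}[Marlasca Aparicio]
\label{theorem-intro}
Let $k$ be any field. In both the spectral and the derived case, a formal moduli problem has the form $F_R$ with $R \in \Chat$ exactly when its tangent fibre is coconnective. Moreover, $R \mapsto F_R$ is fully faithful on $\Chat^{\op}$, and $\Chat \simeq \Pro(\Cart)$.
\end{theorem}

The central difficulty is to show that, for Artinian $A$, the functor $\Map_{\catC}(-,A)$ takes inverse limits of profinite algebras to filtered colimits. One would like to resolve by free algebras, but these need not be profinite.

\begin{example}
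The free animated algebra on a class of degree $0$ is $k[x] = \bigoplus_{j \geq 0} kx^j$, which is not profinite. Its suspension $k \otimes_{k[x]} k$ is the free animated algebra on a class of degree $1$, and has underlying complex $k \oplus k[1]$.
\end{example}

This suggests suspending where one might have completed. Write $K_n := k \oplus k[n]$ for the trivial square-zero extension, $n \geq 0$. Our proof has three steps.
\begin{enumerate}
\item If a map $R \to R'$ in $\Chat$ is not an equivalence, the lowest homotopy group of the augmentation ideal of $R' \otimes_R k$ gives a nontrivial map $R' \otimes_R k \to K_n$. Hence $R \mapsto F_R$ detects equivalences. Also, \emph{every} map of Artinian algebras is a composite of pullbacks of the maps $k \to K_n$, provided that $n=0$ is allowed.
\item We have $\Map_{\catC}(R,K_n) \simeq \Map_{\catC}(k \otimes_R k, K_{n+1})$. The augmentation ideal of $k \otimes_R k$ is $1$-connective, so each term of its free resolution involves only finitely many symmetric powers in each degree. This settles the difficulty above.
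\item By the first step, a formal moduli problem $X$ preserves all finite limits as soon as it preserves pullbacks of $k \to K_0$. This happens exactly when $X(K_0)$ is discrete, that is, when the tangent fibre is coconnective. Pro-representability is then formal.
\end{enumerate}

\begin{rem}
The proof in \cite{ultrasolid} goes through completed free algebras. It computes their cotangent fibres using Dyer-Lashof operations, a Tor spectral sequence and Koszul resolutions, and deduces that $\Chat$ is monadic over profinite complexes. It also uses the theory of square-zero extensions, which it transfers to animated algebras by comparing two cotangent complexes. The corepresenting algebra is then built by a double induction modelled on (\cite{dag}, Theorem 6.2.13). The three steps above replace all of this. We take only definitions from \cite{ultrasolid}. Several of our intermediate statements also occur there, notably the linear algebra of Section \ref{section-modules}, Nakayama's lemma and the cocompactness of Artinian algebras, and we prove each of them.
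\end{rem}

\begin{rem}
Pro-representability of coconnective formal moduli problems is Lurie's derived form of Schlessinger's theorem \cite{schlessinger}; see \cite{dag}, (\cite{DAGX}, Corollary 2.3.6) and (\cite{galatius}, Theorem 4.33). Testing pro-representability by left exactness goes back to Grothendieck \cite{grothendieck}. Our factorisation of Artinian maps extends the one for surjections in (\cite{DAGX}, Lemma 1.1.20) and uses the same induction on dimension. That suspension shifts Andr\'e-Quillen cohomology is classical; see for instance \cite{turner} and \cite{basterramandell}. What we contribute is the use of suspension to avoid completions, and the short route to full faithfulness and left exactness in the first and third steps.
\end{rem}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{section-modules} shows that tensor and symmetric powers commute with inverse limits of profinite complexes.
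\item Section \ref{section-algebras} carries out the first two steps.
\item Section \ref{section-fmp} carries out the third step and deduces Theorem \ref{theorem-intro}.
\end{itemize}

\section{Profinite ultrasolid modules}
\label{section-modules}

Throughout, inverse limits are indexed by small directed posets. A complex is \emph{$n$-connective} if its homotopy groups vanish in degrees below $n$, and $\RHom$ denotes a mapping spectrum.

\subsection{Chain complexes with profinite homology}

The functor $U \mapsto U^\vee := \Hom(U,k)$ identifies the category $\ProVect$ of profinite vector spaces with $\Vect_k^{\op}$. The completed tensor product is defined by $(U \otimes V)^\vee = U^\vee \otimes V^\vee$. Thus short exact sequences in $\ProVect$ split, and inverse limits are exact and commute with $\otimes$.

\begin{defi}[\cite{ultrasolid}, \S 2]
The $\infty$-category $\Solid_k$ consists of the finite-product-preserving functors $\ProVect^{\op} \to \Sp$ that, for some uncountable strong limit cardinal $\sigma$, are left Kan extended from the spaces $\prod_I k$ with $|I| < \sigma$. Colimits, finite limits and homotopy groups are computed pointwise.

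We regard $U \in \ProVect$ as the object $\Hom(-,U)$ of the heart $\Solid_k^\heartsuit$, so that $\RHom(U,M) \simeq M(U)$ by the Yoneda lemma. The tensor product extends from $\ProVect$ by colimits. The object $k$ generates a full subcategory $\Mod_k \subset \Solid_k$.

We write $\Prof{n}$ for the full subcategory of $n$-connective objects whose homotopy groups are all profinite.
\end{defi}

Profinite vector spaces are projective in $\Solid_k^\heartsuit$, and any map between them is a split surjection followed by a split injection. They are therefore closed under kernels, cokernels and extensions in $\Solid_k^\heartsuit$.

\begin{lemma}
\label{lemma-duality}
The formula $D(W)(U) := \RHom_k(W,U^\vee)$ defines an equivalence $D : \Mod_{k,\leq 0}^{\op} \to \Prof{0}$, and $(\pi_n DW)^\vee \cong \pi_{-n} W$.
\end{lemma}

\begin{proof}
Let $M : \ProVect^{\op} \to \Sp$ be a finite-product-preserving functor with representable homotopy groups. By the Yoneda lemma, the identity of each $\pi_n(M)$ lifts to a map $\pi_n(M)[n] \to M$. So $M \simeq \bigoplus_n \pi_n(M)[n]$, and in particular $M \in \Solid_k$. Since $\pi_n D(W)(U) = \Hom(\pi_{-n}W, U^\vee)$, it follows that $D$ is well defined, has the stated homotopy groups and is essentially surjective.

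The map $\RHom_k(W,W') \to \RHom(DW',DW)$ is an equivalence when $W'$ is concentrated in one degree, again by the Yoneda lemma. A general $W'$ is a product $\prod_n W'_n$ with $W'_n$ concentrated in degree $-n$. Then $DW' \simeq \bigoplus_n DW'_n$, as one sees on homotopy groups, and the general case follows.
\end{proof}

\begin{prop}
\label{prop-limits}
The subcategory $\Prof{0} \subset \Solid_k$ has the following properties.
\begin{enumerate}
\item It is closed under inverse limits, and these commute with homotopy groups.
\item For an inverse system $\{M_i\}$ in it and $n \geq 0$, we have $\varinjlim \Map(M_i,k[n]) \simeq \Map(\varprojlim M_i, k[n])$.
\item It is closed under finite colimits and geometric realisations, and both commute with inverse limits.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $D$ takes filtered colimits to pointwise limits, and $\Map(DW,k[n]) \simeq \Map(k[-n],W)$. So (1) and (2) hold because homotopy groups commute with filtered colimits in $\Mod_k$.

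Closure under finite colimits follows from the long exact sequence, and finite colimits commute with limits by stability. For a simplicial connective complex, $\pi_n$ of the realisation equals $\pi_n$ of the $(n+1)$-skeleton, which is a finite colimit. Together with (1), this gives the rest of (3).
\end{proof}

\subsection{Symmetric powers}

\begin{defi}
For $j \geq 0$, let $S^j$ be the following sifted-colimit-preserving endofunctor of $\Solid_{k,\geq 0}$. In the spectral case, $S^j(M) := M^{\otimes j}_{h\Sigma_j}$. In the derived case, $S^j := \LSym^j$ is the extension by sifted colimits of the functor $V \mapsto V^{\otimes j}_{\Sigma_j}$ on $\ProVect$, with orbits taken in the heart. We set
\begin{align*}
S^* := \bigoplus_{j \geq 0} S^j, \qquad T := \bigoplus_{j \geq 1} S^j.
\end{align*}
On $\Mod_{k,\geq 0}$ these restrict to the usual functors.
\end{defi}

\begin{prop}
\label{prop-powers}
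The functors $M \mapsto M^{\otimes j}$ and $S^j$ preserve $\Prof{0}$ and commute with inverse limits in it.
\end{prop}

\begin{proof}
Let $G$ be one of these functors. We first check that $G$ sends $\ProVect$ to $\Prof{0}$ and commutes with inverse limits in $\ProVect$. This is clear for $V \mapsto V^{\otimes j}$. The strict orbits are the cokernel of a map between finite sums of copies of $V^{\otimes j}$, and the homotopy orbits are a geometric realisation of such sums. So the claim for $S^j$ follows from Proposition \ref{prop-limits}.

Now let $\{M_i = DW_i\}$ be an inverse system in $\Prof{0}$. Any diagram in $\Mod_k$ indexed by a poset comes from a strict diagram of chain complexes (\cite{HA}, Proposition 1.3.4.25). Choose one for $\{W_i\}$ and truncate it to degrees $\leq 0$. Dualising termwise and applying the Dold-Kan correspondence gives an inverse system of simplicial profinite vector spaces $V_{i,\bullet}$ with $|V_{i,\bullet}| \simeq M_i$, naturally in $i$. Since $G$ preserves realisations, Proposition \ref{prop-limits}(3) shows that $G(M_i) \in \Prof{0}$ and that
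\[
G(\varprojlim M_i) \simeq |G(\varprojlim V_{i,\bullet})| \simeq |\varprojlim G(V_{i,\bullet})| \simeq \varprojlim |G(V_{i,\bullet})| \simeq \varprojlim G(M_i). \qedhere
\]
\end{proof}

For ordinary complexes, the next estimate is classical (cf.\ \cite{SAG}, Proposition 25.2.4.1).

\begin{cor}
\label{cor-connective}
If $M \in \Prof{n}$ and $n,j \geq 1$, then $S^j(M)$ is $(n+j-1)$-connective. Consequently, $T$ preserves $\Prof{1}$ and commutes with inverse limits in it.
\end{cor}

\begin{proof}
In the spectral case $S^j(M)$ is even $nj$-connective, so consider the derived case. Suppose first that $n=1$. By duality, $M$ is an inverse limit of $1$-connective perfect $k$-modules, so by Proposition \ref{prop-powers} we may assume $M \in \Mod_{k,\geq 1}$. As $S^j$ preserves sifted colimits, we may further assume $M = k^r[1]$. Now $S^*(k[1]) \simeq k \otimes_{k[x]} k$ has two-dimensional homotopy, so $S^j(k[1]) = 0$ for $j \geq 2$. The formula $S^j(M \oplus N) \simeq \bigoplus_{a+b=j} S^a(M) \otimes S^b(N)$ then shows that $S^j(k^r[1])$ is concentrated in degree $j$.

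To pass from $n$ to $n+1$, write $M[1] \simeq |M^{\oplus \bullet}|$ with $M \in \Prof{n}$. Then $S^j(M[1])$ is the realisation of a simplicial $(n+j-1)$-connective complex whose zeroth term vanishes, so it is $(n+j)$-connective.

For $M \in \Prof{1}$ we obtain, in both cases, $\pi_d T(M) = \bigoplus_{1 \leq j \leq d} \pi_d S^j(M)$. This sum is finite, so the last assertion follows from Propositions \ref{prop-powers} and \ref{prop-limits}(1).
\end{proof}

\section{Complete profinite ultrasolid $k$-algebras}
\label{section-algebras}

\subsection{Augmented algebras and completeness}

\begin{defi}[\cite{ultrasolid}, \S\S 4--5]
Connective $\EE_\infty$ ultrasolid $k$-algebras are the commutative algebra objects of $\Solid_{k,\geq 0}$. Animated ultrasolid $k$-algebras form the sifted cocompletion $\mathcal{P}_\Sigma$ of the category of free commutative algebras in $\Solid_k^\heartsuit$ on profinite vector spaces, taken one cardinal $\sigma$ at a time.

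In either case, $\catC$ is the $\infty$-category of such algebras equipped with a map to $k$. It has zero object $k$. For $R \in \catC$ we put $I(R) := \fib(R \to k) \simeq \cofib(k \to R)$. The symbols $\fib$ and $\cofib$ always refer to underlying complexes.
\end{defi}

\begin{rem}
\label{rem-formal}
For fixed $\sigma$, both kinds of algebras form $\mathcal{P}_\Sigma$ of the free algebras $S^*(V)$ on profinite vector spaces; for the spectral case, see (\cite{HA}, Corollary 4.7.3.18). So they have the usual formal properties of algebras, of which we use three.
\begin{enumerate}[(a)]
\item The functor $I : \catC \to \Solid_{k,\geq 0}$ is conservative, preserves sifted colimits and has left adjoint $S^*$. It is thus monadic, with monad $T$ (\cite{HA}, Theorem 4.7.3.5). In particular it creates limits, and the bar resolution gives a natural equivalence
\begin{align}
\label{eq-bar}
\Map_{\catC}(R,A) \simeq \Tot \Map_{\Solid_k}(T^\bullet I(R), I(A)).
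\end{align}
\item The truncations $\tau_{\leq n}$ in $\catC$ are computed on underlying complexes (\cite{HTT}, Remark 5.5.8.26). The discrete objects are the augmented commutative algebras in $\Solid_k^\heartsuit$.
\item Pushouts are relative tensor products $R' \otimes_R R'' = |R' \otimes R^{\otimes \bullet} \otimes R''|$. This is standard for commutative algebra objects. The forgetful functor from animated to $\EE_\infty$-algebras preserves sifted colimits by construction. It also preserves finite coproducts of the generators, as $S^*(V \oplus V') \simeq S^*(V) \otimes S^*(V')$. Hence it preserves all colimits (\cite{HTT}, Proposition 5.5.8.15).
\end{enumerate}
\end{rem}

\begin{rem}
A pullback in $\catC$ is the connective cover of the pullback of complexes. Thus
\begin{align*}
k \times_{K_{n+1}} k \simeq K_n \quad (n \geq 0), \qquad k \times_{K_0} k \simeq k.
\end{align*}
The ambient spectral category in \cite{ultrasolid} also contains nonconnective algebras. Omitting them changes neither $\Chat$, nor $\Cart$, nor the pullbacks that define formal moduli problems.
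\end{rem}

\begin{lemma}
\label{lemma-closure}
The subcategory $\Cart \subset \catC$ is closed under finite limits. Any inverse limit of Artinian algebras lies in $\Chat$.
\end{lemma}

\begin{proof}
Let $E = A \times_C B$ with $A,B,C$ Artinian. Clearly $\pi_*(E)$ is finite-dimensional. In the exact sequence of $\pi_0(E)$-modules $\pi_1(C) \to \pi_0(E) \to \pi_0(A) \times \pi_0(B)$, the kernel of the second map acts by zero on $\pi_1(C)$, so it squares to zero. Since $\mathfrak{m}_A$ and $\mathfrak{m}_B$ are nilpotent, so is $\mathfrak{m}_E$, and $E$ is Artinian.

Let $R = \varprojlim A_i$ with each $A_i$ Artinian. By Proposition \ref{prop-limits}, $R$ is profinite and $\pi_0(R) = \varprojlim \pi_0(A_i)$. Each $\mathfrak{m}_R^r$ is profinite, being the image of $\mathfrak{m}_R^{\otimes r} \to \pi_0(R)$. By exactness of inverse limits, $\pi_0(R) \to \varprojlim \pi_0(R)/\mathfrak{m}_R^r$ is surjective with kernel $\bigcap_r \mathfrak{m}_R^r$. This kernel maps to zero in every $\pi_0(A_i)$, so it vanishes.
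\end{proof}

\begin{lemma}[Nakayama]
\label{lemma-nakayama}
Let $R \in \Chat$ and let $M$ be a nonzero $\pi_0(R)$-module whose underlying ultrasolid $k$-module is profinite. Then $M/\mathfrak{m}_R M$ is profinite and nonzero.
\end{lemma}

\begin{proof}
The quotient is the cokernel of $\mathfrak{m}_R \otimes M \to M$, so it is profinite. Choose a nonzero map $\lambda : M \to k$. By completeness, $\pi_0(R) \otimes M = \varprojlim \big( (\pi_0(R)/\mathfrak{m}_R^r) \otimes M \big)$, so the functional $\pi_0(R) \otimes M \to M \xrightarrow{\lambda} k$ factors through some stage $r$. Then $\lambda$ vanishes on $\mathfrak{m}_R^r M$. Hence $\mathfrak{m}_R^r M \neq M$, and therefore $\mathfrak{m}_R M \neq M$.
\end{proof}

\subsection{Detecting equivalences}

\begin{prop}
\label{prop-detect}
Let $f : R \to R'$ be a map in $\Chat$ that is not an equivalence, and let $n \geq 0$ be least with $\pi_n \cofib(f) \neq 0$. Put $Q := R' \otimes_R k$. Then there is a map $Q \to K_n$ in $\catC$ such that the composite
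\begin{align*}
\cofib(f) \to \cofib(k \to Q) \to \cofib(k \to K_n) = k[n]
\end{align*}
is surjective on $\pi_n$.
\end{prop}

\begin{proof}
We have $I(Q) \simeq \cofib(f) \otimes_R k$. So $I(Q)$ is $n$-connective, and the first map above induces the quotient map
\begin{align*}
\pi_n \cofib(f) \twoheadrightarrow \pi_n \cofib(f) / \mathfrak{m}_R \, \pi_n \cofib(f) \cong \pi_n I(Q) =: V.
\end{align*}
By Lemma \ref{lemma-nakayama}, $V$ is profinite and nonzero. It suffices to find a map $Q \to K_n$ that is nonzero on $V$.

Suppose $n = 0$. Then $V = \mathfrak{m}_Q$. Since $\pi_0(R') \to \pi_0(Q)$ is surjective, $V^2 = \mathfrak{m}_{R'} V$. So $V/V^2$ is profinite and nonzero, by Lemma \ref{lemma-nakayama} for $R'$. A nonzero functional on it gives the required map $Q \to \pi_0(Q) \to k \oplus V/V^2 \to K_0$.

Suppose $n \geq 1$. The identity of $V$ lifts to a map $V[n] \to I(Q)$, which extends to $S^*(V[n]) \to Q$. By Corollary \ref{cor-connective}, this is an equivalence on $\tau_{\leq n}$. As $K_n$ is $n$-truncated,
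\begin{align*}
\Map_{\catC}(Q,K_n) \simeq \Map_{\catC}(S^*(V[n]),K_n) \simeq \Hom(V,k),
\end{align*}
and we take any nonzero element.
\end{proof}

\begin{cor}
\label{cor-conservative}
A map $f : R \to R'$ in $\Chat$ is an equivalence if $F_{R'} \to F_R$ is an equivalence.
\end{cor}

\begin{proof}
The space $\Map_{\catC}(R' \otimes_R k, K_n)$ is the fibre of $F_{R'}(K_n) \to F_R(K_n)$, so it is contractible for all $n$. Thus every map $R' \otimes_R k \to K_n$ factors through $k$. By Proposition \ref{prop-detect}, $f$ must be an equivalence.
\end{proof}

\begin{cor}
\label{cor-factor}
Up to equivalence, every map $f : A \to B$ in $\Cart$ is a finite composite of maps in $\Cart$, each of which is a pullback of $k \to K_n$ for some $n \geq 0$. If $f$ is surjective on $\pi_0$, only $n \geq 1$ is needed.
\end{cor}

\begin{proof}
We induct on $\dim \pi_* \cofib(f)$. If this is zero, $f$ is an equivalence. Otherwise, Proposition \ref{prop-detect} gives a commutative square
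\[
\begin{tikzcd}
A \arrow{r}{f} \arrow{d} & B \arrow{d} \\
k \arrow{r} & K_n
\end{tikzcd}
\]
for which $\cofib(f) \to k[n]$ is surjective on homotopy groups. So $f$ factors through $B' := B \times_{K_n} k$, which is Artinian by Lemma \ref{lemma-closure}.

The map $B \to K_n$ is surjective on $\pi_0$. This is automatic for $n \geq 1$, and for $n = 0$ it follows from the surjectivity just stated. Hence $B'$ is also the pullback of underlying complexes, and $\cofib(B' \to B) \simeq k[n]$. The cofibre sequence
\begin{align*}
\cofib(A \to B') \to \cofib(f) \to k[n]
\end{align*}
identifies $\pi_* \cofib(A \to B')$ with a subspace of codimension one in $\pi_* \cofib(f)$. So the inductive hypothesis applies to $A \to B'$. If $\pi_0 \cofib(f) = 0$, then $n \geq 1$ and $\pi_0 \cofib(A \to B') = 0$, which gives the last assertion.
\end{proof}

Applying this to the maps $A \to k$, we see that the $K_n$ generate $\Cart$ under finite limits. In particular, $\Cart$ is essentially small.

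\subsection{Maps out of an inverse limit}

\begin{prop}
\label{prop-cocompact}
Let $\{R_i\}$ be an inverse system of profinite objects of $\catC$, with limit $R$. For every $A \in \Cart$, the natural map
\begin{align*}
\varinjlim \Map_{\catC}(R_i,A) \to \Map_{\catC}(R,A)
\end{align*}
is an equivalence.
\end{prop}

\begin{proof}
Both sides preserve finite limits in $A$, so we may assume $A = K_n$.

The suspension of $R$ in the pointed $\infty$-category $\catC$ is $\Sigma R = k \otimes_R k = |R^{\otimes \bullet}|$. By Propositions \ref{prop-powers} and \ref{prop-limits}(3), each $\Sigma R_i$ is profinite and $\Sigma R \simeq \varprojlim \Sigma R_i$. Moreover $\pi_0(\Sigma R_i) = k$. Since $K_n \simeq \Omega K_{n+1}$, there is a natural equivalence
\begin{align*}
\Map_{\catC}(-,K_n) \simeq \Map_{\catC}(\Sigma(-),K_{n+1}).
\end{align*}
Replacing $R_i$ by $\Sigma R_i$ and $n$ by $n+1$, we may therefore assume that $I(R_i) \in \Prof{1}$ for all $i$.

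By Corollary \ref{cor-connective}, we then have $T^m I(R_i) \in \Prof{1}$ and $T^m I(R) \simeq \varprojlim T^m I(R_i)$ for every $m \geq 0$. Proposition \ref{prop-limits}(2) gives
\begin{align*}
\varinjlim \Map(T^m I(R_i), k[n]) \xrightarrow{\simeq} \Map(T^m I(R), k[n]).
\end{align*}
All these spaces are $n$-truncated. The totalisation of a cosimplicial $n$-truncated space agrees with the partial totalisation $\Tot_{n+1}$. This is a finite limit, so it commutes with filtered colimits. We conclude by totalising over $m$ and using \eqref{eq-bar}.
\end{proof}

\section{The Lurie-Schlessinger criterion}
\label{section-fmp}

\begin{defi}
A functor $X : \Cart \to \Space$ is a \emph{formal moduli problem} if $X(k) \simeq *$ and $X$ preserves the pullback $A \times_{K_n} k$ for every map $A \to K_n$ in $\Cart$ with $n \geq 1$.

The equivalences $X(K_n) \simeq \Omega X(K_{n+1})$, for $n \geq 0$, then define a spectrum $T_X$ with $\Omega^\infty T_X = X(K_0)$, called the \emph{tangent fibre}. It is \emph{coconnective} if $\pi_i(T_X) = 0$ for $i > 0$, or equivalently if $\Omega X(K_0) \simeq *$. We write $\Moduli_{k,\leq 0}$ for the $\infty$-category of formal moduli problems with coconnective tangent fibre.
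\end{defi}

\begin{prop}
\label{prop-lex}
A functor $X : \Cart \to \Space$ belongs to $\Moduli_{k,\leq 0}$ if and only if it preserves finite limits.
\end{prop}

\begin{proof}
If $X$ preserves finite limits, it is a formal moduli problem and $\Omega X(K_0) \simeq X(k \times_{K_0} k) \simeq X(k) \simeq *$.

Conversely, let $X \in \Moduli_{k,\leq 0}$. It preserves the final object, so it remains to treat pullbacks. Call a map in $\Cart$ \emph{good} if $X$ preserves its pullback along every map in $\Cart$. By the pasting law, good maps are closed under composition and base change. The maps $k \to K_n$ with $n \geq 1$ are good by definition. Corollary \ref{cor-factor} now shows two things: every map that is surjective on $\pi_0$ is good, and it suffices to prove that $k \to K_0$ is good.

Consider the pullback of $k \to K_0$ along a map $g : A \to K_0$. If $g$ is surjective on $\pi_0$, then $g$ is good, so $X$ preserves this pullback. Otherwise $g$ factors through $k$, because $K_0 = k[\varepsilon]/(\varepsilon^2)$ is discrete and $k$ is its only proper subalgebra. The pullback is then the outer rectangle in the following diagram of pullback squares.
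\[
\begin{tikzcd}
A \arrow{r} \arrow{d}{=} & k \arrow{r} \arrow{d}{=} & k \arrow{d} \\
A \arrow{r} & k \arrow{r} & K_0
\end{tikzcd}
\]
Any functor preserves the left square, and $X$ preserves the right square because $\Omega X(K_0) \simeq *$.
\end{proof}

We can now prove Theorem \ref{theorem-intro}. We use the standard description of pro-objects (\cite{HTT}, Corollary 5.3.5.4 and \S 5.3.1). If $\mathcal{A}$ is an essentially small $\infty$-category with finite limits, a functor $\mathcal{A} \to \Space$ preserves finite limits exactly when it is a colimit of corepresentable functors over a directed poset. These functors form $\Pro(\mathcal{A})^{\op}$.

\begin{theorem}
In both the spectral and the derived case, $R \mapsto F_R$ gives an equivalence
\begin{align*}
\Chat^{\op} \xrightarrow{\simeq} \Moduli_{k,\leq 0} = \Pro(\Cart)^{\op}.
\end{align*}
Its inverse sends a pro-Artinian algebra to its limit in $\catC$.
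\end{theorem}

\begin{proof}
The equality is Proposition \ref{prop-lex}. Each $F_R$ preserves finite limits by Lemma \ref{lemma-closure}, so the functor is well defined.

Let $X \in \Moduli_{k,\leq 0}$. Write $X \simeq \varinjlim F_{A_i}$ for an inverse system $\{A_i\}$ in $\Cart$, and put $A_\infty := \varprojlim A_i$. Then $A_\infty \in \Chat$ by Lemma \ref{lemma-closure}, and $\varinjlim F_{A_i} \to F_{A_\infty}$ is an equivalence by Proposition \ref{prop-cocompact}. This proves essential surjectivity.

Now take $X = F_R$ with $R \in \Chat$. By the Yoneda lemma, the cocone $F_{A_i} \to F_R$ is a cone $R \to A_i$, and so defines a map $u : R \to A_\infty$. In the diagram
\begin{align*}
\varinjlim F_{A_i} \longrightarrow F_{A_\infty} \xrightarrow{u^*} F_R,
\end{align*}
the first map and the composite are equivalences. Hence $u^*$ is an equivalence, and so is $u$ by Corollary \ref{cor-conservative}. For any $R' \in \Chat$ we therefore have
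\begin{align*}
\Map_{\catC}(R',R) \simeq \varprojlim \Map_{\catC}(R',A_i) \simeq \varprojlim \Map(F_{A_i},F_{R'}) \simeq \Map(F_R,F_{R'}).
\end{align*}
This proves full faithfulness.
\end{proof}

\end{document}
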